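# A short proof of the central limit theorem for Lipschitz–Killing curvatures of Gaussian excursions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Müller's central limit theorem for the Lipschitz–Killing curvatures of a Gaussian excursion set. The proof combines Stokes' theorem, Gaussian interpolation, the ergodic theorem and one bound on a Gaussian density. It uses no chaos expansion, no Kac–Rice formula and no moment bound for critical points. It needs only $C^2$ paths, and it does not need isotropy.

## 1. Introduction

Let $X$ be a centred stationary Gaussian field on $\mathbb R^d$ with covariance $K$, normalised so that $(X(t),\nabla X(t))$ is standard normal. Fix $u\in\mathbb R$ and $m\in\{0,\dots,d-1\}$. Put $k=d-m$ and $\mathcal E=\{X\ge u\}$. Let $B_N$ be the open ball of radius $N\ge1$ about the origin, $|B_N|$ its volume, and $\mathcal L_m$ the $m$-th Lipschitz–Killing curvature.

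### Known results

Müller [14, Theorem 2.1] proved that $\mathcal L_m(B_N\cap\mathcal E)$, centred and divided by $|B_N|^{1/2}$, converges in law to $\mathcal N(0,\sigma^2)$ for some $\sigma^2\ge0$. His assumptions are:

- **(A1)** $X$ is isotropic and has $C^3$ paths.
- **(A2)** $\big(X(t),\nabla X(t),(\partial_{ij}X(t))_{i\le j},\nabla X(0)\big)$ is nondegenerate for $t\neq0$.
- **(A3)** $\max_{|\alpha|\le4}|\partial^\alpha K|$ is integrable and tends to $0$ at infinity.

Kratz and Vadlamani [11] obtained the analogous theorem for cubes at the same time. Both papers extend the chaos method of Estrade and León [7], who treated $m=0$. Müller's proof has four main parts:

1. second moment bounds for critical points, uniformly over flats, by Kac–Rice formulas;
2. a Hermite expansion;
3. control of its tail by Arcones' inequality;
4. contraction estimates and the fourth moment theorem.

For $m=0$, cubic windows and $C^4$ fields, McAuley [13] recently gave a different proof, which also covers non-local functionals. He extends the covariance formula for topological events of Beliaev, Muirhead and Rivera [4] and deduces a form of quasi-association. He does not assume isotropy, and he requires the summability condition (1) below only for $K$ itself. For recent work on nodal volumes and critical points, see [9] (chaos) and [2] (cumulants).

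### The result

Write an affine $k$-flat as $F=L+y$, with $L$ a linear subspace and $y\in L^\perp$. The invariant measure on flats is $\mu(dF)=\nu(dL)\,dy$. Here $\nu$ is a finite rotation-invariant measure, normalised so that Crofton's formula below holds. Let $S_N$ be any one of the following:

- **(a)** $\mathcal L_m(\overline{B}_N\cap\mathcal E)$;
- **(b)** $\mathcal L_m(B_N\cap\mathcal E):=\mathcal L_m(\overline{B}_N\cap\mathcal E)-\mathcal L_m(\partial B_N\cap\mathcal E)$;
- **(c)** $\int\sum_t\operatorname{sgn}\det(-\nabla^2(X|_F)(t))\,\mu(dF)$, where $t$ runs over the critical points of $X|_F$ in $B_N\cap\mathcal E$.

Müller's statement concerns (b). The 2016 preprint of [14] works with (c), which differs from (b) by boundary terms. We treat all three at once.

**Theorem 1.** *Suppose that $X$ has $C^2$ paths and that $\psi=\max_{|\alpha|\le2}|\partial^\alpha K|$ satisfies*
$$\sum_{z\in\mathbb Z^d}\ \sup_{z+[0,1]^d}\psi<\infty. \tag{1}$$
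*Then $S_N\in L^2(\mathbb P)$. There is $\sigma^2\in[0,\infty)$, the same in all three cases, such that as $N\to\infty$*
$$\frac{\operatorname{Var}S_N}{|B_N|}\to\sigma^2,\qquad \frac{S_N-\mathbb ES_N}{|B_N|^{1/2}}\xrightarrow{\ \mathcal D\ }\mathcal N(0,\sigma^2).$$

**Theorem 1 contains Müller's theorem.** Assume (A1) and (A3), and use Hilbert–Schmidt norms. By isotropy, $\sum_{j\le2}\|\nabla^jK(t)\|=g(|t|)$ for a bounded Lipschitz function $g$. By (A3), $\int_0^\infty(g+|g'|)\,r^{d-1}dr<\infty$. Now $\sup_{[l,l+1]}g\le\int_l^{l+1}(g+|g'|)$, and $O((l+1)^{d-1})$ lattice cubes meet the shell $l\le|t|\le l+1$. Summing over $l$ gives (1).

### What is new

The contribution is the proof, which needs none of the four parts above and none of the topological covariance theory of [4, 13]. We write a smoothed version of $S_N$, including its boundary terms, as the integral of a differential form. By Stokes' theorem, its derivative with respect to the field contains a mollifier of mass one and no derivative of that mollifier. The classical interpolation formula then gives both the limit theorem for the smoothed functional and a uniform bound on the smoothing error.

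As a by-product, (A2) is unnecessary and isotropy serves only to deduce (1). Also, $C^2$ paths and an integrability condition suffice, as Müller expected [14, Section 2].

Several ideas are borrowed. Interpolation was applied to the topology of excursion sets in [3, 4, 13], and Lemma 7 plays the role of the diagonal estimates in [3]. Normal approximation by interpolation is due to Chatterjee [6] and to Nourdin and Peccati [15]. The differential equation for the characteristic function is Tikhomirov's device [16]. Writing a degree as an integral goes back to Kronecker. In case (a), the surface used in Section 3 is the usual conormal cycle of a ball.

Constants $C,c>0$ depend only on $K,u,d$, unless a subscript indicates otherwise.

## 2. Classical tools

**Crofton's formula** ([8, Theorems 5.19 and 6.13]; see also [1, Theorem 13.1.1]). Let $M$ be a compact set of positive reach, for example a compact $C^2$ submanifold with corners. Then $\mathcal L_m(M)=\int\chi(M\cap F)\,\mu(dF)$, where $\chi$ is the Euler characteristic.

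**Morse's formula** [1, Corollary 9.3.5]. Let $F$ meet $B_N$, let $D=F\cap\overline B_N$, and let $n$ be the outer unit normal of $\partial D$ in $F$. Call a $C^2$ function $f$ *generic for $F$* if:

- $f|_F$ has no critical point on $\partial D$;
- all critical points of $f|_D$ and of $f|_{\partial D}$ are nondegenerate and have value different from $u$.

Give each of these critical points with $f>u$ the sign of $\det(-\mathrm{Hess})$, using the Hessian of the relevant restriction. An empty determinant equals $1$. Let $\chi_0$ be the sum of the signs in the interior of $D$. Let $\chi_\pm$ be the sum over the critical points of $f|_{\partial D}$ with $\pm\partial_nf>0$. For generic $f$,
$$\chi(D\cap\{f\ge u\})=\chi_0+\chi_+,\qquad \chi(\partial D\cap\{f\ge u\})=\chi_++\chi_-.$$

**Gaussian interpolation.** Let $X,\tilde X,Y$ be independent and identically distributed, and put $X_\rho=\rho X+\sqrt{1-\rho^2}\,\tilde X$. Let $G_1,G_2$ be $C^1$ functionals on $C^2(\overline B_N)$ whose derivatives have polynomial growth. Then
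$$\operatorname{Cov}(G_1(X),G_2(X))=\int_0^1\mathbb E\big[G_1'(X)[Y]\;G_2'(X_\rho)[Y]\big]\,d\rho. \tag{2}$$
In finite dimensions this is the standard covariance identity [5]: by Gaussian integration by parts, the integrand equals $\frac{d}{d\rho}\mathbb E[G_1(X)G_2(X_\rho)]$. To pass to fields, replace $X,\tilde X,Y$ by their Bernstein polynomials on a cube containing $\overline B_N$. These converge in $C^2$, and their norms are at most a constant times those of the fields. The latter have all moments by Fernique's theorem, so dominated convergence applies.

**The ergodic theorem** [17, 12]. Since $K\to0$ at infinity, the Gaussian pair $(X,\tilde X)$ is mixing under translations. Hence the averages over $B_N$ of the translates of an integrable function of $(X,\tilde X)$ converge in $L^1$ to its mean.

We also need a form of Bulinskaya's lemma.

**Lemma 2.** *Let $V$ be a random $C^1$ map from an open subset of $\mathbb R^j$ to $\mathbb R^l$, and suppose $V(x)$ has a density bounded locally uniformly in $x$. If $l>j$, then almost surely $V$ has no zero. If $l=j$, then almost surely $dV$ is invertible at every zero.*

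*Proof.* We may work locally, so that $\mathbb E\operatorname{vol}\{|V|<\varepsilon\}=O(\varepsilon^l)$. By Fatou's lemma, $\liminf_{\varepsilon\to0}\varepsilon^{-l}\operatorname{vol}\{|V|<\varepsilon\}<\infty$ almost surely. If $V(x)=0$, rescaling about $x$ gives
$$\liminf_{\varepsilon\to0}\varepsilon^{-j}\operatorname{vol}\{|V|<\varepsilon\}\ge\operatorname{vol}\{w:|dV(x)w|<1\}.$$
The right side is positive, and it is infinite if $dV(x)$ has a nontrivial kernel. ∎

Apply the lemma in charts to $\nabla(X|_M)$ and to $(X-u,\nabla(X|_M))$, for $M=\mathbb R^d,\ \partial B_N,\ F,\ \partial D$. Apply it also to $\nabla(X|_F)$ restricted to $\partial D$. It follows that $\overline B_N\cap\mathcal E$ and $\partial B_N\cap\mathcal E$ are almost surely $C^2$ manifolds with corners, and that $X$ is almost surely generic for each fixed $F$.

Genericity is an open condition on $(F,f)$, so by Fubini it holds $\mu\otimes\mathbb P$-almost everywhere. The formulas of Crofton and Morse now give
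$$S_N=\int s_F(X)\,\mu(dF),\qquad s_F=\begin{cases}\chi_0+\chi_+&\text{in case (a)},\\ \chi_0-\chi_-&\text{in case (b)},\\ \chi_0&\text{in case (c)}.\end{cases} \tag{3}$$
Here and below, only flats meeting $B_N$ are considered; they have finite $\mu$-measure. Absolute convergence of (3) in all three cases is shown in the proof of Proposition 8.

## 3. Smoothing and Stokes' theorem

### A disc with a collar

Fix $F=L+y$. For $t\in\partial D$ define a unit vector $e(t)\in\mathbb R\times L$ by
$$e(t)=(0,n(t)),\qquad e(t)=(0,-n(t)),\qquad e(t)=(-1,0)$$
in cases (a), (b), (c) respectively. Attach an infinite collar to the disc $D$:
$$\Lambda_F=(D\times\{0\})\cup\{(t,re(t)):t\in\partial D,\ r>0\}\ \subset\ \mathbb R^d\times(\mathbb R\times L).$$
This is a piecewise smooth $k$-dimensional surface without boundary. Orient $L$, and orient $\Lambda_F$ by identifying $(t,0)$ with $t\in F$ and $(t,re(t))$ with $t+rn(t)\in F$. We write points of $\Lambda_F$ as $p=(t,b)$ and its surface measure as $dp$.

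However small or large $D$ is,
$$\text{the area of $\Lambda_F$ in any ball of radius $r$ is at most $Cr^k$.} \tag{4}$$
Indeed, let $\pi:F\to D$ be the nearest-point projection. In cases (a) and (b), the map $x\mapsto(\pi x,(0,\pm(x-\pi x)))$ parametrises $\Lambda_F$ and is bi-Lipschitz with absolute constants. In case (c), $\Lambda_F$ is the boundary of a convex set in a $(k+1)$-dimensional space.

Let $\lambda_L$ be the surface measure of $\Lambda_{L+y}$, integrated over $y\in L^\perp$. The part of $\lambda_L$ coming from the discs is Lebesgue measure on $B_N\times\{0\}$. For any vector $x$, put
$$\kappa(x)=1+|x|^{1/2-k}.$$

**Lemma 3.** *For all $N$, $F=L+y$, unit cubes $Q\subset\mathbb R^d$, and points $t_0\in\mathbb R^d$ and $p_0\in\mathbb R^d\times(\mathbb R\times L)$,*
$$\int_{\Lambda_F\cap\{t\in Q\}}\kappa(p-p_0)e^{-|b|}\,dp\le C, \tag{5}$$
$$\int\psi(t-t_0)\kappa(p-p_0)e^{-|b|}\,\lambda_L(dp)\le C,\qquad \int_{\{b\ne0\}}e^{-|b|}\,\lambda_L(dp)\le CN^{d-1}. \tag{6}$$

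*Proof.* By (4) and a dyadic decomposition, the region $|p-p_0|\le1$ contributes at most $C\sum_{j\ge0}2^{-j/2}$ to (5). Elsewhere $\kappa\le2$, and the contribution is at most $C\sum_{j\ge0}(j+1)^ke^{-j}$.

The set of $y$ for which $L+y$ meets $Q$ has measure at most $C$. Hence (5) also holds for $\lambda_L$ restricted to $\{t\in Q\}$. For the first bound in (6), sum over the cubes $t_0+z+[0,1]^d$ and use (1). For the second, sum over the $O(N^{d-1})$ lattice cubes meeting $\partial B_N$. ∎

### The smoothed functional

Let $\nabla_Lf$ be the projection of $\nabla f$ onto $L$. Define maps into $\mathbb R\times L$ by
$$Jf(t)=(f(t),-\nabla_Lf(t)),\qquad \Phi_f(t,b)=Jf(t)+b-(u,0).$$
For $0<\varepsilon\le1$, fix a smooth radial probability density $\delta_\varepsilon$ on $\mathbb R^k\cong L$, supported in $|v|\le\varepsilon/2$. Fix also a smooth nondecreasing function $h_\varepsilon$ on $\mathbb R$, equal to $0$ below $-\varepsilon/2$ and to $1$ above $\varepsilon/2$. In coordinates $(a,v)\in\mathbb R\times L$, set
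$$\omega_\varepsilon=h_\varepsilon(a)\delta_\varepsilon(v)\,dv_1\wedge\dots\wedge dv_k,\qquad \eta_\varepsilon(a,v)=h_\varepsilon'(a)\delta_\varepsilon(v).$$
Then $d\omega_\varepsilon=\eta_\varepsilon\,da\wedge dv_1\wedge\dots\wedge dv_k$, and $\eta_\varepsilon$ is a probability density supported in the ball of radius $\varepsilon$. Define
$$s_F^\varepsilon(f)=\int_{\Lambda_F}\Phi_f^*\omega_\varepsilon,\qquad S_N^\varepsilon=\int s_F^\varepsilon(X)\,\mu(dF).$$
The orientation of $L$ does not affect these quantities. In each of the three cases, $\Phi_f^*\omega_\varepsilon$ vanishes for $|b|>C(1+\|f\|_{C^1})$.

**Lemma 4.** *(i) If $f$ is generic for $F$, then $s_F^\varepsilon(f)=s_F(f)$ for all small $\varepsilon$.*

*(ii) The functional $s_F^\varepsilon$ is $C^1$ on $C^2(\overline B_N)$, with*
$$(s_F^\varepsilon)'(f)[g]=\int_{\Lambda_F}\eta_\varepsilon(\Phi_f(p))\,\langle A_f(p),Jg(t)\rangle\,dp. \tag{7}$$
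*The vector $A_f(p)$ is a polynomial of degree at most $k$ in $(\nabla f(t),\nabla^2f(t))$, with coefficients bounded by $C$. On the disc, this polynomial depends only on $L$.*

*Proof.* (i) Write $\Phi_f=(a,v)$, and consider the points where $v=0$ and $a\ge0$.

On the disc, these are the interior critical points with $f>u$, and there $dv=-\nabla^2(f|_F)$. In case (c) there are none on the collar.

In cases (a) and (b), $v=\pm rn(t)-\nabla_Lf(t)$ on the collar. So the points in question correspond to the critical points of $f|_{\partial D}$ with $f>u$ and $\pm\partial_nf=r>0$. At such a point $\partial_rv=\pm n$. If $R$ is the radius of $D$ and $w,w'$ are tangent to $\partial D$, then
$$\langle\partial_wv,w'\rangle=\frac{\partial_nf}{R}\langle w,w'\rangle-\nabla^2f(w,w')=-\mathrm{Hess}(f|_{\partial D})(w,w').$$
Thus $\det dv=\pm\det(-\mathrm{Hess}(f|_{\partial D}))$ in the coordinates $(r,t)$.

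In every case we have finitely many nondegenerate zeros of $v$. They all have $a>0$, and their signs sum to $s_F(f)$. By compactness, for small $\varepsilon$ the integrand is supported in disjoint neighbourhoods of these zeros, on which $h_\varepsilon(a)=1$ and $v$ is a diffeomorphism. By a change of variables, each neighbourhood contributes the sign of its zero.

(ii) For smooth $f,g$, apply Stokes' theorem on $[0,1]\times\Lambda_F$ to the pullback of $\omega_\varepsilon$ under $(\theta,p)\mapsto\Phi_{f+\theta g}(p)$. This form has compact support, and the terms from the two sides of $[0,1]\times\partial D$ cancel. Hence
$$s_F^\varepsilon(f+g)-s_F^\varepsilon(f)=\int_0^1\!\!\int_{\Lambda_F}\eta_\varepsilon(\Phi_{f+\theta g})\det\big(Jg,\partial_1\Phi_{f+\theta g},\dots,\partial_k\Phi_{f+\theta g}\big)\,dp\,d\theta,$$
where $\partial_1,\dots,\partial_k$ is a positive orthonormal tangent frame at $p$. Both sides are continuous in the $C^2$ norm, so the identity holds for all $f,g\in C^2$.

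Define $A_f$ by $\langle A_f,z\rangle=\det(z,\partial_1\Phi_f,\dots,\partial_k\Phi_f)$. This gives (7). Each $\partial_j\Phi_f$ is an affine function of $(\nabla f(t),\nabla^2f(t))$ with bounded coefficients, and on the disc we may use a fixed basis of $L$. The remaining claims follow. ∎

By (4), the derivative (7) grows polynomially in $\|f\|_{C^2}$, uniformly in $F$. So (2) applies to $s_F^\varepsilon$ and to its integrals over flats.

When we insert (7) into (2) and average over $Y$ alone, we meet
$$P_\rho(p,p')=\mathbb E_Y\big[\langle A_X(p),JY(t)\rangle\,\langle A_{X_\rho}(p'),JY(t')\rangle\big],$$
where each point carries its own subspace $L$. This is a polynomial in the Gaussian vector
$$\Xi=\big(\nabla X(t),\nabla^2X(t),\nabla X_\rho(t'),\nabla^2X_\rho(t')\big),$$
whose entries have bounded variances. The covariances between $JY(t)$ and $JY(t')$ involve at most two derivatives of $K$, so
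$$|P_\rho(p,p')|\le C\psi(t-t')(1+|\Xi|)^{2k}. \tag{8}$$

## 4. The smoothed functional is asymptotically normal

Put $W_N^\varepsilon=(S_N^\varepsilon-\mathbb ES_N^\varepsilon)/|B_N|^{1/2}$.

**Proposition 5.** *For each $\varepsilon$ there is $\sigma_\varepsilon\ge0$, the same in all three cases, such that $\operatorname{Var}W_N^\varepsilon\to\sigma_\varepsilon^2$ and $W_N^\varepsilon\to\mathcal N(0,\sigma_\varepsilon^2)$ in law.*

*Proof.* Write $W=W_N^\varepsilon$ and $\lambda(dp)=\lambda_L(dp)\,\nu(dL)$. By (2), (7) and the chain rule,
$$\mathbb EW^2=\mathbb ET_N,\qquad \mathbb E[We^{i\theta W}]=i\theta\,\mathbb E[e^{i\theta W}T_N], \tag{9}$$
where
$$T_N=\frac1{|B_N|}\iint U\,d\lambda\,d\lambda,\qquad U(p,p')=\int_0^1\eta_\varepsilon(\Phi_X(p))\,\eta_\varepsilon(\Phi_{X_\rho}(p'))\,P_\rho(p,p')\,d\rho.$$

We show that $T_N$ converges in $L^1$ to a constant. If $\eta_\varepsilon(\Phi_X(p))\ne0$, then $|JX(t)|\ge|b|-|u|-1$. Gaussian tails, Hölder's inequality and (8) therefore give
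$$\mathbb E|U(p,p')|\le C_\varepsilon\,\psi(t-t')\,e^{-|b|-|b'|}.$$
By (6), the pairs with at least one point on a collar contribute at most $C_\varepsilon/N$ to $T_N$ in $L^1$.

The remaining pairs contribute
$$\frac1{|B_N|}\int_{B_N}\int_{B_N}\bar U(t,t')\,dt'\,dt,$$
where $\bar U(t,t')$ is $U((t,0),(t',0))$ integrated over both subspaces. The kernel $\bar U$ depends neither on $N$ nor on the case, and it commutes with translations of $(X,\tilde X)$. Extending the inner integral to $\mathbb R^d$ causes an $L^1$ error of at most
$$C_\varepsilon\int\psi(x)\frac{|B_N\setminus(B_N+x)|}{|B_N|}\,dx\longrightarrow0.$$
The ergodic theorem now gives $T_N\to\sigma_\varepsilon^2:=\int\mathbb E\bar U(0,t')\,dt'$ in $L^1$. By (9), $\operatorname{Var}W\to\sigma_\varepsilon^2$, so this constant is nonnegative.

Let $\varphi_N(\theta)=\mathbb Ee^{i\theta W}$. By (9),
$$|\varphi_N'(\theta)+\sigma_\varepsilon^2\theta\varphi_N(\theta)|\le|\theta|\,\mathbb E|T_N-\sigma_\varepsilon^2|\longrightarrow0.$$
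So the derivative of $e^{\sigma_\varepsilon^2\theta^2/2}\varphi_N(\theta)$ tends to $0$ locally uniformly. Since $\varphi_N(0)=1$, we get $\varphi_N(\theta)\to e^{-\sigma_\varepsilon^2\theta^2/2}$. ∎

## 5. Removing the smoothing

**Lemma 6.** *For all $t\in\mathbb R^d$ and all unit vectors $w$,*
$$\operatorname{Var}\big(\partial_wX(t)\mid X(0),\nabla X(0)\big)\ge c\min(1,|t|^2).$$

*Proof.* Since $K$ is integrable, $X$ has a continuous spectral density, which is positive on some open set. Under the spectral isometry, linear combinations of $X(0)$ and the $\partial_jX(0)$ correspond to affine functions of the frequency $\xi$. For $t\ne0$ and unit vectors $w,w'$, the variables $\partial_wX(t)$ and $\partial_w\partial_{w'}X(0)$ correspond to
$$i\langle w,\xi\rangle e^{i\langle t,\xi\rangle}\qquad\text{and}\qquad-\langle w,\xi\rangle\langle w',\xi\rangle.$$
These functions are affine on no open set. So neither variable is annihilated by the projection $\Pi$ of $L^2(\mathbb P)$ onto the orthogonal complement of $X(0),\partial_1X(0),\dots,\partial_dX(0)$.

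Hence $\|\Pi\,\partial_wX(rw')\|_2/\min(1,r)$ is a positive continuous function of $(r,w,w')$ for $r>0$. As $r\to0$ it tends to $\|\Pi\,\partial_w\partial_{w'}X(0)\|_2>0$, because $\Pi\,\partial_wX(0)=0$. As $r\to\infty$ it tends to $1$, because $\psi\to0$. Both limits are uniform in $w,w'$, so the function is bounded below by compactness. ∎

Now fix $L$ and $\rho\in[0,1)$. Let $p=(t,b)\in\Lambda_{L+y}$ and $p'=(t',b')\in\Lambda_{L+y'}$. The Gaussian vector $(\Phi_X(p),\Phi_{X_\rho}(p'))$ is nondegenerate. Let $\gamma_\rho(p,p';z,z')$ be its density at $(z,z')$, multiplied by
$$\mathbb E\big[P_\rho(p,p')\mid\Phi_X(p)=z,\ \Phi_{X_\rho}(p')=z'\big].$$
We define this conditional expectation by Gaussian regression, so that $\gamma_\rho$ is continuous in $(z,z')$.

**Lemma 7.** *For $|z|,|z'|\le1$,*
$$|\gamma_\rho(p,p';z,z')|\le C(1-\rho)^{-3/4}\,\psi(t-t')\,\kappa\big(p-p'-(0,z-z')\big)\,e^{-|b|-|b'|}.$$

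*Proof.* Consider the standard normal vectors $Z=JX(t)$ and $Z'=JX_\rho(t')$. We are conditioning on $(Z,Z')=(x,x')$, where
$$x=z-b+(u,0),\qquad x'=z'-b'+(u,0).$$
Let $\Sigma$ be the covariance matrix of $(Z,Z')$, and put
$$q=\langle(x,x'),\Sigma^{-1}(x,x')\rangle,\qquad \tau=\max\Big(\sqrt{1-\rho^2},\ \min(1,|t-t'|)\Big).$$
The density is a constant times $(\det\Sigma)^{-1/2}e^{-q/2}$.

*The determinant.* We have $\det\Sigma=\det\operatorname{Cov}(Z'\mid Z)$, and
$$\operatorname{Cov}(Z'\mid Z)=(1-\rho^2)I+\rho^2\operatorname{Cov}(JX(t')\mid JX(t)).$$
As a quadratic form this is at least $1-\rho^2$. By Lemma 6, it is at least $c\tau^2$ on the $k$-dimensional subspace $\{0\}\times L$, since conditioning on fewer variables leaves more variance. The min–max principle gives
$$\det\Sigma\ge c(1-\rho)\tau^{2k}.$$

*The exponent.* By Cauchy–Schwarz, every linear form $\ell$ satisfies
$$\ell(x,x')^2\le q\operatorname{Var}\ell(Z,Z'). \tag{10}$$
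Moreover $\mathbb E|Z-Z'|^2\le C\min(1,|t-t'|^2)+C(1-\rho)\le C\tau^2$. Applying (10) to the coordinates of $x$, $x'$ and $x-x'$ gives
$$q\ge c\big(|x|^2+|x'|^2+|x-x'|^2/\tau^2\big).$$

*The conditional expectation.* Each entry of $\Xi$ has conditional variance at most $C$. Its conditional mean is $\ell(x,x')$ for a linear form with $\operatorname{Var}\ell(Z,Z')\le C$. By (10), this mean is at most $C\sqrt q$ in absolute value. By (8), the conditional expectation of $|P_\rho|$ is therefore at most $C\psi(t-t')(1+q)^k$.

Combine these three bounds, using $(1+q)^ke^{-q/2}\le Ce^{-q/4}$ and $\tau^{-1/2}\le(1-\rho)^{-1/4}$. This gives
$$|\gamma_\rho|\le C(1-\rho)^{-3/4}\psi(t-t')\;\tau^{1/2-k}e^{-c|x-x'|^2/\tau^2}\;e^{-|b|-|b'|}.$$
Finally,
$$\tau^{1/2-k}e^{-c|x-x'|^2/\tau^2}\le C(\tau+|x-x'|)^{1/2-k}\le C\kappa\big((t-t',x'-x)\big),$$
and $(t-t',x'-x)=p-p'-(0,z-z')$. ∎

**Proposition 8.** *We have $S_N\in L^2(\mathbb P)$ and*
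$$\operatorname{Var}(S_N^\varepsilon-S_N)\le\beta(\varepsilon)|B_N|+CN^{d-1},$$
*where $\beta(\varepsilon)$ is finite, does not depend on $N$, and tends to $0$ as $\varepsilon\to0$.*

*Proof.* **Step 1: comparing two smoothings.** Let $0<\varepsilon'<\varepsilon$ and $\eta=\eta_\varepsilon-\eta_{\varepsilon'}$. Then $\int\eta=0$ and $\int|\eta|\le2$, and $\eta$ is supported in the ball of radius $\varepsilon$. Put
$$\Delta_L=\int\big(s^\varepsilon_{L+y}(X)-s^{\varepsilon'}_{L+y}(X)\big)\,dy.$$
By (2) and (7),
$$\operatorname{Var}\Delta_L=\iint\eta(z)\eta(z')\int_0^1\!\!\iint\gamma_\rho(p,p';z,z')\,\lambda_L(dp)\,\lambda_L(dp')\,d\rho\,dz\,dz'. \tag{11}$$

The pairs with a point on a collar contribute at most $CN^{d-1}$. To see this, apply Lemma 7, integrate over the other point with the first bound in (6), and then use the second bound in (6).

For pairs on the discs, stationarity lets us write $\gamma_\rho=\gamma^L_\rho(t-t';z,z')$, independently of $N$. Since $\int\eta=0$, we may subtract $\gamma_\rho^L(t-t';0,0)$. These pairs therefore contribute at most $4|B_N|\beta_L(\varepsilon)$, where
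$$\beta_L(\varepsilon)=\int_0^1\!\!\int_{\mathbb R^d}\ \sup_{|z|,|z'|\le\varepsilon}\big|\gamma^L_\rho(t;z,z')-\gamma^L_\rho(t;0,0)\big|\,dt\,d\rho.$$
The integrand tends to $0$ pointwise as $\varepsilon\to0$. By Lemma 7 it is at most $C(1-\rho)^{-3/4}\psi(t)\kappa(t)$, which is integrable because $k\le d$. By dominated convergence, $\int\beta_L(\varepsilon)\,\nu(dL)\to0$.

Since $S_N^\varepsilon-S_N^{\varepsilon'}=\int\Delta_L\,\nu(dL)$, the Cauchy–Schwarz inequality gives
$$\operatorname{Var}(S_N^\varepsilon-S_N^{\varepsilon'})\le\beta(\varepsilon)|B_N|+CN^{d-1},\qquad \beta(\varepsilon)=C\int\beta_L(\varepsilon)\,\nu(dL). \tag{12}$$

**Step 2: letting $\varepsilon'\to0$ with $N$ fixed.** Write (11) for the single surface $\Lambda_F$, with $\eta_{\varepsilon'}$ in place of $\eta$. Lemma 7 and (5) then give $\operatorname{Var}s_F^{\varepsilon'}(X)\le C_N$.

The means are bounded too. With $\Phi_X=(a,v)$, the integrand defining $s_F^{\varepsilon'}(X)$ is at most
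$$C\,\delta_{\varepsilon'}(v)\,\mathbf 1_{\{a>-1\}}\,(1+|\nabla^2X(t)|)^k$$
in absolute value. By stationarity, the standard normal vector $\nabla X(t)$ is independent of $(X(t),\nabla^2X(t))$. So this expression has mean at most $Ce^{-|b|}$ in each of the three cases. By (5), $\mathbb E|s_F^{\varepsilon'}(X)|\le C_N$.

Thus the family $s_F^{\varepsilon'}(X)$ is bounded in $L^2(\mu\otimes\mathbb P)$, on a space of finite measure. By Lemma 4(i) it converges almost everywhere to $s_F(X)$, hence also in $L^1(\mu\otimes\mathbb P)$. So (3) converges absolutely almost surely, and $S_N^{\varepsilon'}\to S_N$ in $L^1(\mathbb P)$. Fatou's lemma, applied to (12) along an almost surely convergent subsequence, gives the stated bound. In particular $S_N\in L^2(\mathbb P)$. ∎

### Proof of Theorem 1

Let $W_N=(S_N-\mathbb ES_N)/|B_N|^{1/2}$. By Proposition 8,
$$\limsup_{N\to\infty}\|W_N-W_N^\varepsilon\|_2\le\beta(\varepsilon)^{1/2}.$$
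By Proposition 5, the upper and lower limits of $\|W_N\|_2$ both lie within $\beta(\varepsilon)^{1/2}$ of $\sigma_\varepsilon$. Hence $\|W_N\|_2$ converges to a finite limit $\sigma$, and $\sigma=\lim_{\varepsilon\to0}\sigma_\varepsilon$. In particular $\sigma$ is the same in all three cases.

For every $\theta\in\mathbb R$, the same two propositions give
$$\limsup_{N\to\infty}\big|\mathbb Ee^{i\theta W_N}-e^{-\sigma_\varepsilon^2\theta^2/2}\big|\le|\theta|\,\beta(\varepsilon)^{1/2}.$$
Letting $\varepsilon\to0$ completes the proof. ∎

## 6. The lower bound for the variance

Müller's supplementary bound [14, Lemma 7.1], which extends one in [7], also follows from (7). Let $\phi$ be the standard normal density, $H_k$ the $k$-th Hermite polynomial, and $|\nu|$ the total mass of $\nu$, which is the flag coefficient ${d\brack k}$ [10].

**Corollary 9.** *Under the assumptions of Theorem 1,*
$$\sigma^2\ge|\nu|^2(2\pi)^{-k}H_k(u)^2\phi(u)^2\int_{\mathbb R^d}K.$$

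*Proof.* Let $I_N=\int_{B_N}X$ and $g_N=K*\mathbf 1_{B_N}$. Then $\operatorname{Var}I_N/|B_N|\to\int K$ and $|Jg_N|\le C$. Since $g_N$ is even, $\int_{B_N}Jg_N=(\operatorname{Var}I_N,0)$.

By (2) and (7),
$$\operatorname{Cov}(S_N^\varepsilon,I_N)=\int\mathbb E\big[\eta_\varepsilon(\Phi_X(p))\langle A_X(p),Jg_N(t)\rangle\big]\,\lambda(dp).$$
As in Section 4, the collars contribute at most $C_\varepsilon N^{d-1}$ in absolute value. On the discs, the first coordinate of $A_X$ is $\det(-\nabla^2(X|_F))$. By stationarity, $\operatorname{Cov}(S_N^\varepsilon,I_N)/|B_N|\to\alpha_\varepsilon\int K$, where
$$\alpha_\varepsilon=\int\mathbb E\big[\eta_\varepsilon\big(JX(0)-(u,0)\big)\det\big(-\nabla^2(X|_L)(0)\big)\big]\,\nu(dL).$$
Cauchy–Schwarz gives $\sigma_\varepsilon^2\ge\alpha_\varepsilon^2\int K$.

We now use the classical identity $\mathbb E[\det(-\nabla^2(X|_L)(0))\mid X(0)=x]=H_k(x)$ from [1, Sections 11.6–11.7]. Together with the independence of $\nabla X(0)$ from $(X(0),\nabla^2X(0))$, it gives $\alpha_\varepsilon\to|\nu|(2\pi)^{-k/2}\phi(u)H_k(u)$. Since $\sigma_\varepsilon\to\sigma$, the bound follows. ∎

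As $\int K$ equals $(2\pi)^d$ times the spectral density at the origin, this is exactly Müller's bound.
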